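# A strict depth hierarchy for Kolmogorov–Arnold networks with differentiable activation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Kolmogorov's superposition theorem, two layers of continuous univariate activation functions represent every continuous function on a cube. We show that under a weak differentiability requirement, each additional layer represents new functions. For every $L$, an explicit analytic function of two variables is computed by a Kolmogorov–Arnold network with $L$ layers and three nodes per layer. On no open set is it computed by a network with fewer layers, whatever the width, if the activation functions are continuously differentiable on dense open sets. This answers a question of Liu et al. for all depths. For smooth units that may depend on $t$ variables, with $t$ smaller than the input dimension, we show that exactly $\lceil L/t\rceil$ layers are needed.

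## 1. Introduction

A Kolmogorov–Arnold network is a composition of finitely many layers of the form

$$
\mathbf z\mapsto\Big(\sum_i g_{ji}(z_i)\Big)_j, \tag{1}
$$

where the univariate activation functions $g_{ji}$ can be chosen freely. Kolmogorov [11] proved that two layers with continuous activation functions represent every continuous function on a cube. His activation functions are irregular, and in general this cannot be avoided even for analytic targets [17, 19]. Statistical models of this form [8] and networks trained in practice [12] use smooth activation functions and often more than two layers.

Liu et al. [12, Section 6] asked whether there are functions with a smooth representation of depth three or more but none of depth two, and whether this leads to a notion of Kolmogorov–Arnold depth. The difficulty is that the width is unrestricted. Counting parameters separates a large architecture from a small one. It cannot separate a narrow deep network from all shallow ones, which may contain far more free functions.

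We show that every depth occurs. The example is obtained by nesting the gamma function,

$$
x_1+\Gamma(x_0),\qquad x_0+\Gamma\big(x_1+\Gamma(x_0)\big),\qquad x_1+\Gamma\big(x_0+\Gamma(x_1+\Gamma(x_0))\big),\qquad\ldots
$$

The $L$-th function in this list requires $L$ layers. The competing network may use skip connections and products, and its activation functions need only one continuous derivative on a dense open set. By Kolmogorov's theorem, this assumption cannot be replaced by continuity.

Our setting is motivated by Schmidt-Hieber's analysis of composition classes [15]. A change of a composite function is split there into contributions of the individual layers (Lemma 3 in [15]). Each contribution is governed by the number of variables entering a component, rather than by the number of components. A perturbation of a single layer remains visible in the output (Theorem 3 in [15]). Our argument also proceeds layer by layer. We consider infinitesimal perturbations, and record the directions in which a layer can make the output oscillate. These directions are determined by the preceding layers, which yields an invariant that counts layers and ignores width.

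Section 2 defines the networks and Section 3 states the results. Specific architectures are treated in Section 4, and related work in Section 5. All proofs are in Section 6.

*Notation:* Points of $\mathbb R^d$ are written as $\mathbf x=(x_0,\ldots,x_{d-1})$. Indices of the coordinates $x_j$, the unit vectors $e_j$ and the partial derivatives $\partial_j$ are taken modulo $d$. For a vector $X=(X_i)_i$, we write $Xu:=X\cdot\nabla u=\sum_iX_i\partial_iu$.

## 2. Mathematical definition of networks with free activation functions

**Networks:** A *network with $q$ layers and arity $t$* on an open set $U\subset\mathbb R^d$ consists of finitely many units arranged in layers $1,\ldots,q$. A unit in layer $\ell$ is a function

$$
u=g(w_1,\ldots,w_t). \tag{2}
$$

Its *arguments* $w_i$ are real polynomials in $\mathbf x$ and in the units of layers $1,\ldots,\ell-1$. Its *activation function* $g$ is defined on an open subset of $\mathbb R^t$ containing the range of the arguments. The output is a real polynomial in $\mathbf x$ and all units. There is no bound on the number of units or on the degrees.

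A network is *smooth* if all its activation functions are $C^\infty$. For $t=1$, we call an activation function *admissible* if it is $C^1$ on a dense open subset of its domain. Splines, the ReLU and all $C^1$-functions are admissible. A composition of $q$ layers of the form (1) is a network with $q$ layers and arity one.

**Target functions:** For $d\geq2$, define on $(2,\infty)^d$

$$
F_0(\mathbf x):=x_0,\qquad F_{j+1}(\mathbf x):=x_{j+1}+\Gamma\big(F_j(\mathbf x)\big). \tag{3}
$$

We use two properties of $\Gamma$. It is analytic on $(2,\infty)$ with $\Gamma>0$ and $\Gamma'>0$. Moreover, by Hölder's theorem [7], the functions $s,\Gamma(s),\Gamma'(s),\ldots$ are algebraically independent over $\mathbb R$. Any other function with these properties could be used instead.

## 3. Main results

**Theorem 1.** *Let $d=2$ and $L\geq1$, and let $U\subset(2,\infty)^2$ be non-empty and open.*

*(i) The function $F_L$ is a composition of $L$ layers of the form (1), with analytic activation functions and at most three nodes per layer.*

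*(ii) Every network of arity one with admissible activation functions that equals $F_L$ on $U$ has at least $L$ layers.*

Adding dummy variables gives the same hierarchy in every dimension $d\geq2$. Units with several inputs can save layers, and the next result determines how many.

**Theorem 2.** *Let $1\leq t<d$ and $L\geq1$, and let $U\subset(2,\infty)^d$ be non-empty and open. The smallest number of layers of a smooth network of arity $t$ that equals $F_L$ on $U$ is $\lceil L/t\rceil$.*

Some assumption on the nested function is needed. If $\Gamma$ is replaced by the exponential, then $F_2=x_0+\exp(x_1)\exp(\exp(x_0))$ is a network with one layer.

The following heuristic explains the lower bounds. Adding a small, rapidly oscillating term to the activation function in (2) produces oscillations whose frequency vectors lie in the span of $\nabla w_1,\ldots,\nabla w_t$. Since $\Gamma$ satisfies no algebraic differential equation, differential identities cannot distinguish it from a freely varying function. Every representation of $F_L$ should therefore contain a unit that can oscillate in the direction $\nabla F_{L-1}$. For $t=1$, earlier layers must compute this direction. The direction itself involves $\Gamma'(F_{L-2})$, so the argument can be repeated one layer further down.

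To make this rigorous, we work in a *differential field*. By this we mean a field containing $\mathbb R$, with commuting derivations $\partial_0,\ldots,\partial_{d-1}$ that vanish on $\mathbb R$. Let $\mathcal F$ be the differential field of meromorphic functions on $(2,\infty)^d$ generated by the coordinates and all $\Gamma^{(k)}(F_j)$, $j,k\geq0$.

**Theorem 3.** *Let $1\leq t<d$, let $\mathcal K$ be a differential field extending $\mathcal F$, and let $\mathbb R(\mathbf x)=\mathcal K_0\subset\cdots\subset\mathcal K_q\subset\mathcal K$ be differential subfields. Suppose that each $\mathcal K_\ell$ is generated, as a differential field over $\mathcal K_{\ell-1}$, by elements $u$ for which there are $w_1,\ldots,w_t\in\mathcal K_{\ell-1}$ with*

$$
\nabla u\in\operatorname{span}_{\mathcal K}(\nabla w_1,\ldots,\nabla w_t). \tag{4}
$$

*If $F_L\in\mathcal K_q$, then $q\geq L/t$.*

For smooth networks, $\mathcal K$ is obtained from Taylor series. Under the assumptions of Theorem 1, second derivatives need not exist. We prove that algebraic relations between functions with transversal level curves depend only on their differentiable parts. Derivatives can then be assigned formally to the remaining functions without violating any relation.

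Two limitations should be noted. For $t\geq2$ we require $C^\infty$ activation functions. Also, the results concern exact representation and give no rate at which the width of a shallow approximation must grow.

## 4. Examples of specific architectures

*Kolmogorov–Arnold depth:* For $1\leq r\leq\infty$, let $\mathcal A_q^r$ be the set of functions on $[3,4]^2$ that are compositions of $q$ layers (1) of any finite width with $C^r$ activation functions. Theorem 1 gives

$$
F_{q+1}\in\mathcal A_{q+1}^\infty\setminus\mathcal A_q^1.
$$

Hence $\mathcal A_1^r\subsetneq\mathcal A_2^r\subsetneq\cdots$ for every $r\geq1$. Lowering the smoothness from analytic to $C^1$ does not save a single layer for these targets.

*Composition classes:* The regression functions in [15] have the form $g_q\circ\cdots\circ g_0$, where each component of $g_i$ depends on at most $t_i$ variables. Suppose that all components are smooth and $t_i\leq t<d$. By Theorem 2, such a representation of $F_L$ requires $q+1\geq L/t$, whatever the intermediate dimensions. This remains true if polynomial maps of any arity are inserted between the $g_i$ and not counted.

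*Nonparametric regression:* Fix $1<\beta\leq2$. Let $\mathcal G(q,N,\beta,K)$ consist of the compositions of $q$ layers (1) with at most $N$ nodes per layer, whose activation functions $g:\mathbb R\to\mathbb R$ satisfy

$$
|g|\leq K,\qquad |g'|\leq K,\qquad |g'(s)-g'(s')|\leq K|s-s'|^{\beta-1}.
$$

**Corollary 1.** *If $q<L$, then for all $N,K$,*

$$
\inf_{f\in\mathcal G(q,N,\beta,K)}\|f-F_L\|_{L^2([3,4]^2)}>0.
$$

Thus, for uniform design and regression function $F_L$, every estimator with values in a fixed class of this type with $q<L$ is inconsistent. No fixed increase of the width removes the bias caused by a missing layer.

## 5. A brief summary of related work on superpositions and depth

**Smooth superpositions:** Ostrowski [13] used algebraic differential equations to exhibit an analytic function that is not a superposition of smooth univariate functions and algebraic functions. Vitushkin [17] and Vitushkin and Henkin [19] studied sums $\sum_ip_i\,g_i(w_i)$ with fixed continuous $p_i$ and fixed $C^1$-functions $w_i$, and showed that they miss some analytic functions. In the other direction, Fridman [6] showed that the inner functions in Kolmogorov's theorem can be taken Lipschitz. A survey is given in [18].

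Beloshapka [1] classifies analytic functions by the number of iterations of the operation $(u,v)\mapsto g(u+v)$. In that hierarchy, the depth also bounds the number of units. Differential constraints for fixed architectures are studied in [5, 14]. We are not aware of an earlier separation of all consecutive depths with both the width and the activation functions unrestricted, even in the analytic case.

**Fixed activation functions:** The depth separations in [4, 16] show that shallow networks need many units. For ReLU networks of unrestricted width, the hierarchy of exactly representable functions collapses, since two hidden layers represent every continuous piecewise linear function [2, 20]. Theorem 1 shows the opposite behavior for free differentiable activation functions.

**Methods:** The action of differential operators on Kähler differentials is due to Johnson [10]. Lemma 1 is a standard property of characteristic varieties, and we include its proof. Averaging along level curves goes back to the work on linear superpositions [19]. It is also central to Járai's regularity theory for functional equations [9], where a modulus of continuity is improved under a compactness assumption. Proposition 1 uses these ideas for $C^1$ inner functions and constructs the required compact sets.

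## 6. Proofs

### 6.1. Regular directions in a differential field

Let $\mathcal K$ be as in Theorem 3, and let $\Omega$ be the $\mathcal K$-vector space of Kähler differentials of $\mathcal K$ over $\mathbb R$. It is spanned by symbols $\mathrm du$, subject to $\mathbb R$-linearity and the product rule. In characteristic zero, algebraically independent elements have linearly independent differentials [3, Chapter 16].

Let $\mathcal D$ be the ring of differential operators with coefficients in $\mathcal K$, and $\mathcal D_k$ the set of those of order at most $k$. The rule

$$
\partial_i(a\,\mathrm du)=(\partial_ia)\,\mathrm du+a\,\mathrm d(\partial_iu)
$$

makes $\Omega$ a left $\mathcal D$-module [10]. An operator $P=\sum_\alpha a_\alpha\partial^\alpha$ of order $k$ has principal symbol $\sigma_P(T):=\sum_{|\alpha|=k}a_\alpha T^\alpha$, and $\sigma_{PQ}=\sigma_P\sigma_Q$.

Fix $0\neq\xi\in\mathcal K^d$. We call $\theta\in\Omega$ *regular at $\xi$* if $P\theta=0$ for some $P\in\mathcal D$ with $\sigma_P(\xi)\neq0$.

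**Lemma 1.** *The elements regular at $\xi$ form a $\mathcal D$-submodule of $\Omega$.*

*Proof.* Suppose that $P\theta=P'\theta'=0$ with $\sigma_P(\xi)\sigma_{P'}(\xi)\neq0$. Put $M_k:=\mathcal D_k\theta+\mathcal D_k\theta'$, with $M_k=0$ for $k<0$. The $\mathcal K[T]$-module $\bigoplus_kM_k/M_{k-1}$ is generated by the classes of $\theta,\theta'$, so it is annihilated by $\sigma_P\sigma_{P'}$. If $S:=PP'$ has order $p$, this means that $SM_k\subset M_{k+p-1}$.

Let $\zeta\in M_r$ and $N_k:=\mathcal D\zeta\cap M_k$. By Hilbert's basis theorem, the submodule $\bigoplus_kN_k/N_{k-1}$ is generated by the classes of finitely many $\zeta_i\in N_{k_i}$. Induction on $k$ gives $N_k=\sum_i\mathcal D_{k-k_i}\zeta_i$. Hence there is a $c$ such that $N_k\subset\mathcal D_{k+c}\zeta$ for all $k$. For $n>r+c$,

$$
S^n\zeta\in N_{r+n(p-1)}\subset\mathcal D_{np-1}\zeta.
$$

Thus $\zeta$ is annihilated by an operator with principal symbol $\sigma_S^n$. ∎

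Define $\mathcal R_\xi:=\{u\in\mathcal K:\mathrm du\text{ is regular at }\xi\}$.

**Lemma 2.**

*(i) $\mathcal R_\xi$ is a differential subfield containing $\mathbb R(\mathbf x)$.*

*(ii) If $X\in\mathcal R_\xi^d$, $X\cdot\xi\neq0$ and $Xu=0$, then $u\in\mathcal R_\xi$.*

*(iii) If $\xi=\nabla F_j$ and $F_j\in\mathcal R_\xi$, then $\Gamma'(F_j)\notin\mathcal R_\xi$.*

*Proof.* (i) By Lemma 1, $\mathcal R_\xi$ is closed under the field operations and the derivations, and it contains $\mathbb R$. We have $\partial_i(\mathrm dx_j)=0$ for all $i,j$. Choosing $i$ with $e_i\cdot\xi\neq0$ shows that $x_j\in\mathcal R_\xi$.

(ii) Applying $\mathrm d$ to $Xu=0$ gives

$$
\Big(\sum_iX_i\partial_i\Big)\mathrm du=-\sum_i(\partial_iu)\,\mathrm dX_i.
$$

By Lemma 1, the right side is annihilated by some $P$ with $\sigma_P(\xi)\neq0$. Then $P\circ\sum_iX_i\partial_i$ annihilates $\mathrm du$, and its symbol at $\xi$ is $\sigma_P(\xi)\,X\cdot\xi\neq0$.

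(iii) Put $w:=F_j$, $u_k:=\Gamma^{(k)}(w)$ and $\theta_k:=\mathrm du_k-u_{k+1}\,\mathrm dw$. Since $w$ is not constant, Hölder's theorem shows that $w,u_1,u_2,\ldots$ are algebraically independent. Hence $\theta_1,\theta_2,\ldots$ are linearly independent. The chain rule gives

$$
\partial_i\theta_k=\mathrm d(u_{k+1}\partial_iw)-u_{k+2}(\partial_iw)\,\mathrm dw-u_{k+1}\,\mathrm d(\partial_iw)=(\partial_iw)\,\theta_{k+1}.
$$

For $P$ of order $p$, it follows that

$$
P\theta_1\in\sigma_P(\xi)\,\theta_{p+1}+\operatorname{span}(\theta_1,\ldots,\theta_p).
$$

So $\theta_1$ is not regular at $\xi$. As $\mathrm dw$ is regular, Lemma 1 shows that $\mathrm du_1$ is not. ∎

### 6.2. Proof of Theorem 3

Write $\xi^j:=\nabla F_j$ and $\mathcal R_j:=\mathcal R_{\xi^j}$. By (3),

$$
\xi^{j+1}=e_{j+1}+\Gamma'(F_j)\,\xi^j. \tag{5}
$$

**Lemma 3.** *For every $j\geq0$:*

*(i) $\xi^j,\ldots,\xi^{j+d-1}$ are linearly independent over $\mathcal K$;*

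*(ii) $F_0,\ldots,F_j\in\mathcal R_j$;*

*(iii) if $X\in\mathcal R_j^d$ and $XF_{j+1}=0$, then $XF_j=0$;*

*(iv) $F_{j+1}\notin\mathcal R_j$.*

*Proof.* By (5), the vectors in (i) have the same span as $\xi^j,e_{j+1},\ldots,e_{j+d-1}$. Since $\Gamma'>0$, (5) also shows that all first derivatives of the $F_j$ are non-negative and $\partial_jF_j\geq1$. This proves (i).

Suppose that (ii) holds for some $j$. Lemma 2(iii) gives $\Gamma'(F_j)\notin\mathcal R_j$. If (iii) or (iv) failed, we could solve (5) for $\Gamma'(F_j)$ within the field $\mathcal R_j$. Thus (ii) implies (iii) and (iv) for the same $j$.

We prove (ii) by induction on $j$, the case $j=0$ being Lemma 2(i). Assume it for $j$. Let $i\leq j$ and suppose that $F_i\in\mathcal R_{j+1}$, which is true for $i=0$. The vectors

$$
X=(\partial_aF_i)e_b-(\partial_bF_i)e_a,\qquad 0\leq a,b<d,
$$

have entries in $\mathcal R_j\cap\mathcal R_{j+1}$ and span the annihilator of $\xi^i$. If all of them annihilated $F_{j+1}$, then by (iii) they would also annihilate $F_j$. Both $\xi^j$ and $\xi^{j+1}$ would then be multiples of $\xi^i$, contradicting (i).

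Hence one of these vectors satisfies $X\cdot\xi^{j+1}\neq0$. Since $X\Gamma(F_i)=0$, Lemma 2(ii) gives $\Gamma(F_i)\in\mathcal R_{j+1}$, and so $F_{i+1}\in\mathcal R_{j+1}$. Taking $i=0,\ldots,j$ completes the induction. ∎

To prove the theorem, we show by induction on $\ell$ that

$$
\mathcal K_\ell\subset\mathcal R_j\qquad\text{for all }j\geq t\ell. \tag{6}
$$

For $\ell=0$ this is Lemma 2(i). Let $\ell\geq1$ and $j\geq t\ell$, and let $u$ be a generator of $\mathcal K_\ell$ as in (4). The space

$$
W:=\{X\in\mathcal K_{\ell-1}^d:Xw_1=\cdots=Xw_t=0\}
$$

has dimension at least $d-t$ over $\mathcal K_{\ell-1}$, and its elements annihilate $u$. By the induction hypothesis, their entries belong to each of $\mathcal R_{j-t},\ldots,\mathcal R_j$.

Suppose that $XF_j=0$ for all $X\in W$. Applying Lemma 3(iii) $t$ times shows that $W$ annihilates $F_{j-t},\ldots,F_j$. These $t+1\leq d$ functions have independent gradients, so $\dim W\leq d-t-1$, a contradiction. Thus $X\cdot\xi^j\neq0$ for some $X\in W$, and $u\in\mathcal R_j$ by Lemma 2(ii). Since $\mathcal R_j$ is a differential field, (6) follows.

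If $F_L\in\mathcal K_q$, then (6) and Lemma 3(iv) give $L-1<tq$. ∎

### 6.3. Proof of Theorem 2

For $1\leq s\leq t$, the function $\Gamma(F_{j+s-1})$ is an analytic function of the $s$ quantities $F_j,x_{j+1},\ldots,x_{j+s-1}$. One unit and one addition therefore lead from $F_j$ to $F_{j+s}$. This gives a network with $\lceil L/t\rceil$ layers.

Conversely, consider a smooth network with $q$ layers that equals $F_L$ on $U$. Fix $\mathbf a\in U$ and let $\mathcal K$ be the fraction field of $\mathbb R[[\mathbf x-\mathbf a]]$. Taking Taylor series at $\mathbf a$ commutes with sums, products and derivatives, and it embeds $\mathcal F$ in $\mathcal K$. Let $\mathcal K_\ell$ be the differential field generated over $\mathbb R(\mathbf x)$ by the Taylor series of the units in the first $\ell$ layers. The chain rule gives (4), and Theorem 3 yields $q\geq L/t$. ∎

### 6.4. Regularity of solutions of functional equations

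Let $O\subset\mathbb R^2$ be non-empty and open. Let $w_1,\ldots,w_k\in C^1(O)$ have gradients that are non-zero and pairwise linearly independent at every point. Suppose that continuous functions $\varphi_a:w_a(O)\to\mathbb R^{m_a}$ satisfy

$$
H\big(\mathbf x,\varphi_1(w_1(\mathbf x)),\ldots,\varphi_k(w_k(\mathbf x))\big)=0,\qquad\mathbf x\in O, \tag{7}
$$

for a vector-valued $C^1$-function $H$ on $O\times\mathbb R^{m_1+\cdots+m_k}$. Denote by $P_a(\mathbf x)$ the Jacobian of $H$ with respect to the $a$-th block, evaluated as in (7). An *$a$-witness for $\tau$* is a non-empty finite set $Z\subset\{w_a=\tau\}$ such that

$$
\bigcap_{\mathbf x\in Z}\ker P_a(\mathbf x)=\{0\}.
$$

**Proposition 1.** *Suppose that, for each $a$, every non-empty open subset of $O$ contains an $a$-witness for some $\tau$. Then all $\varphi_a\circ w_a$ are $C^1$ on some non-empty open subset of $O$.*

The proof uses that averaging over a transversal curve reduces increments.

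**Lemma 4.** *Let $I,J,G$ be compact intervals, and let $v:I\times J\to\operatorname{int}G$ be $C^1$ with $\partial_yv$ nowhere zero. Let $\kappa$ be continuous on $I\times J$ and vanish for $y$ near $\partial J$. Let $\varphi$ be continuous on $G$, with modulus of continuity at most $\omega$. For every $\eta>0$ there is a $C_\eta$ such that, for all sufficiently small $h$ and all $\tau,\tau'\in I$ with $|\tau-\tau'|\leq h$,*

$$
\Big|\int_J\kappa(\tau,y)\big[\varphi(v(\tau',y))-\varphi(v(\tau,y))\big]\,dy\Big|\leq\eta\,\omega(h)+C_\eta h.
$$

*Proof.* Put $\varphi_h(z):=h^{-1}\int_0^h\varphi(z+r)\,dr$. On any fixed compact subset of $\operatorname{int}G$ and for small $h$,

$$
|\varphi-\varphi_h|\leq\omega(h),\qquad|\varphi_h'|\leq\omega(h)/h.
$$

Let $k_0(\tau,s,\cdot)$ and $k_1(\tau,s,\cdot)$ be the densities of the images of $\kappa(\tau,y)\,dy$ and $\kappa(\tau,y)\partial_sv(s,y)\,dy$ under $y\mapsto v(s,y)$. By the change of variables formula, both are continuous on $I\times I\times\mathbb R$ and vanish for $z\notin v(I\times J)$.

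The contribution of $\varphi-\varphi_h$ to the integral is

$$
\int(\varphi-\varphi_h)(z)\big[k_0(\tau,\tau',z)-k_0(\tau,\tau,z)\big]\,dz=o(1)\,\omega(h),
$$

uniformly as $h\to0$. The contribution of $\varphi_h$ is

$$
\int_\tau^{\tau'}\!\int k_1(\tau,s,z)\,\varphi_h'(z)\,dz\,ds.
$$

By mollifying in $z$, approximate $k_1$ uniformly within $\eta/(2|G|)$ by a function with bounded $z$-derivative and support in a fixed compact subset of $\operatorname{int}G$. The approximation error contributes at most $\eta\,\omega(h)/2$. After integration by parts, the approximating function contributes at most $C_\eta h$. ∎

*Proof of Proposition 1.* The proof has three parts.

*(I): Choice of compact sets.* We construct non-empty sets $G_a\subset w_a(O)$, each a finite union of non-degenerate compact intervals, such that every $\tau\in G_a$ has an $a$-witness in

$$
O_a:=\{\mathbf x\in O:w_b(\mathbf x)\in\operatorname{int}G_b\text{ for all }b\neq a\}.
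$$

For open $V\subset O$, let $N_a(V)$ be the set of $\tau$ with an $a$-witness in $V$. It is open, since $w_a$ is a submersion and having trivial common kernel is an open condition. By assumption, it is dense in $w_a(V)$.

Suppose that $G_1,\ldots,G_{j-1}$ have been chosen. Put

$$
V:=\{\mathbf x\in O:w_b(\mathbf x)\in\operatorname{int}G_b\text{ for all }b<j\},
$$

and define $V_a$ in the same way, omitting the condition $b=a$. Our induction hypothesis is that $V\neq\emptyset$ and $G_a\subset N_a(V_a)$ for $a<j$.

Let $a<j$ and $\tau\in G_a$, and take a point of an $a$-witness for $\tau$ in $V_a$. Near this point, $(w_a,w_j)$ are coordinates, so $V_a$ contains an open coordinate box $I\times J$ around it. Since $I$ meets $\operatorname{int}G_a$, we have $J\subset w_j(V)$. Hence $N_j(V)$ is dense in $J$. Moving the points of the witness slightly within $\{w_a=\tau\}$, we can arrange that their $w_j$-values lie in $N_j(V)$.

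Now take increasing finite unions $G^{(n)}\subset N_j(V)$ of non-degenerate compact intervals whose interiors exhaust $N_j(V)$. The increasing open sets

$$
N_a\big(V_a\cap w_j^{-1}(\operatorname{int}G^{(n)})\big)
$$

cover the compact set $G_a$. Thus $G_j:=G^{(n)}$ preserves the induction hypothesis for large $n$. After $k$ steps we have the required sets, and $\bigcap_aw_a^{-1}(\operatorname{int}G_a)$ is non-empty.

*(II): Lipschitz continuity.* Define

$$
\omega(h):=\max_a\sup\{|\varphi_a(\tau)-\varphi_a(\tau')|:\tau,\tau'\in G_a,\ |\tau-\tau'|\leq h\}.
$$

Fix $a$ and $\tau_0\in G_a$, with witness $\{\mathbf x_1,\ldots,\mathbf x_n\}\subset O_a$. Choose $C^1$-charts $\chi_i:I\times J\to O_a$ on a compact box centered at $(\tau_0,0)$, such that $\chi_i(\tau_0,0)=\mathbf x_i$ and $w_a(\chi_i(\tau,y))=\tau$. For $b\neq a$, the function $v_{ib}:=w_b\circ\chi_i$ takes values in the interior of one component of $G_b$, and $\partial_yv_{ib}$ is nowhere zero.

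Let $\psi$ be a continuous probability density supported in $\operatorname{int}J$. If the box is small enough, the stacked matrix

$$
A(\tau):=\Big(\int\psi(y)P_a(\chi_i(\tau,y))\,dy\Big)_{i=1,\ldots,n}
$$

has trivial kernel for all $\tau\in I$. It therefore has a continuous, bounded left inverse.

Let $\tau,\tau'\in I\cap G_a$ with $|\tau-\tau'|\leq h$, and subtract (7) at $\chi_i(\tau,y)$ from (7) at $\chi_i(\tau',y)$. The increments of all $\varphi_b$ are $O(\omega(h))$, because a modulus of continuity on an interval is subadditive. Since $H$ is $C^1$,

$$
\begin{aligned}
&P_a(\chi_i(\tau,y))\big[\varphi_a(\tau')-\varphi_a(\tau)\big]\\
&\quad=-\sum_{b\neq a}P_b(\chi_i(\tau,y))\big[\varphi_b(v_{ib}(\tau',y))-\varphi_b(v_{ib}(\tau,y))\big]+O(h)+o(1)\,\omega(h),
\end{aligned}
$$

uniformly as $h\to0$. Integrate against $\psi$, apply Lemma 4 entrywise with sufficiently small $\eta$, and multiply by the left inverse of $A(\tau)$. For small $h$ this gives

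$$
|\varphi_a(\tau')-\varphi_a(\tau)|\leq\tfrac12\omega(h)+Ch.
$$

The interiors of finitely many such intervals $I$ cover each $G_a$. For small $h$, any two points of $G_a$ at distance at most $h$ lie in a common interval. Hence $\omega(h)\leq\omega(h)/2+C'h$, and every $\varphi_a$ is Lipschitz on $G_a$.

*(III): Continuous differentiability.* The derivatives $\varphi_b'$ now exist almost everywhere on $G_b$ and are bounded. Since $\partial_yv_{ib}\neq0$, preimages of null sets under $v_{ib}$ are null. We may therefore differentiate (7) along $\chi_i$ with respect to $\tau$ almost everywhere, and integrate against $\psi$.

For almost all $\tau\in I\cap\operatorname{int}G_a$, this expresses $A(\tau)\varphi_a'(\tau)$ through a continuous function and the terms

$$
\int\psi(y)P_b(\chi_i(\tau,y))\,\partial_\tau v_{ib}(\tau,y)\,\varphi_b'(v_{ib}(\tau,y))\,dy.
$$

After a change of variables, each term has the form $\int k(\tau,z)\varphi_b'(z)\,dz$ with a continuous, compactly supported kernel $k$. It is thus continuous in $\tau$. Consequently $\varphi_a'$ agrees almost everywhere with a continuous function, and the Lipschitz function $\varphi_a$ is $C^1$ on $\operatorname{int}G_a$. The assertion holds on $\bigcap_aw_a^{-1}(\operatorname{int}G_a)$. ∎

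### 6.5. Proof of Theorem 1

For (i), let layer $j$ compute $(x_0,x_1,F_j)$, keeping only $F_L$ in the last layer. For (ii), consider an admissible network with $q$ layers that equals $F_L$ on $U$. We construct a differential field to which Theorem 3 applies.

*A field of germs.* By Zorn's lemma, choose a maximal family $\mathcal U$ of non-empty open subsets of $U$ that is closed under finite intersections. By maximality, every open subset of $U$ either belongs to $\mathcal U$ or is disjoint from a member. In particular, a dense open subset of a member is a member.

Let $\mathcal C$ consist of the continuous functions defined on members of $\mathcal U$, two functions being identified if they agree on a member. This is a field, because a continuous function is either nowhere zero on a member or identically zero on a member. Let $\mathcal S\subset\mathcal C$ be the subfield of germs with a $C^1$ representative. The partial derivatives define derivations $\partial_i:\mathcal S\to\mathcal C$. Non-zero analytic functions have nowhere dense zero sets, so $\mathcal F$ embeds in $\mathcal S$.

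For $w\in\mathcal S$ with $\nabla w\neq0$, let $\mathcal W(w)$ be the field of germs that, on some member, are locally continuous functions of $w$. If $\nabla w$ and $\nabla w'$ are non-zero and parallel, then $\mathcal W(w)=\mathcal W(w')$, as is seen by using $w$ as a local coordinate.

All units and their arguments belong to $\mathcal S$. To see this inductively, let $u=g(w)$ with $w\in\mathcal S$. If $\nabla w=0$, then $u$ is locally constant on a member. Otherwise, $w$ is an open map on a member, and the preimage of the set where $g$ is $C^1$ is open and dense there. In this case

$$
u\in\mathcal S,\qquad\nabla u=g'(w)\nabla w,\qquad u,\,g'(w)\in\mathcal W(w). \tag{8}
$$

Start a list with $w_1:=x_0$ and go through the units layer by layer. Append an argument whenever its gradient is non-zero and not parallel to that of an earlier entry. This gives $w_1,\ldots,w_k$ with pairwise independent gradients. Put

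$$
\mathcal W_a:=\mathcal W(w_a),\qquad\mathcal S_a:=\mathcal W_a\cap\mathcal S,\qquad\mathcal K:=\mathcal F\mathcal W_1\cdots\mathcal W_k,
$$

where products denote composita in $\mathcal C$. Locally constant germs belong to $\mathcal W_1$. By (8) and induction, $\mathcal K$ contains all units and arguments together with their first derivatives, and

$$
w_a\in\mathcal F\mathcal W_1\cdots\mathcal W_{a-1}. \tag{9}
$$

**Lemma 5.** *Let $P$ be a matrix over $\mathcal C$ whose $m$ columns are linearly independent over $\mathcal W_a$. On some member of $\mathcal U$, every non-empty open subset contains a non-empty finite set $Z$ on which $w_a$ is constant and $\bigcap_{\mathbf x\in Z}\ker P(\mathbf x)=\{0\}$.*

*Proof.* Work on a member where $P$ is continuous and $w_a$ is a $C^1$-submersion. Call a non-empty open subset *bad* if it contains no such $Z$. Non-empty open subsets of bad sets are bad. It suffices to show that the union $B$ of the bad sets is not in $\mathcal U$.

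In a bad set, choose points $\mathbf x_1,\ldots,\mathbf x_n$ with a common $w_a$-value $\tau_0$ such that the stacked matrix $(P(\mathbf x_i))_i$ has maximal rank. This rank is smaller than $m$. Extend the points to continuous sections $\mathbf x_i(\tau)$ of $w_a$. By maximality, the rank is constant near $\tau_0$, so the stacked matrix has a continuous unit kernel vector $\nu(\tau)$. Adding another point on the same level set cannot increase the rank. Hence $P(\mathbf x)\nu(w_a(\mathbf x))=0$ near $\mathbf x_1$.

A maximal disjoint family of neighborhoods obtained in this way has dense union in $B$. If $B\in\mathcal U$, these kernel vectors define a non-zero $\nu\in\mathcal W_a^m$ with $P\nu=0$, a contradiction. ∎

**Lemma 6.** *For every $a$, the fields $\mathcal W_a$ and $\mathcal S\prod_{b\neq a}\mathcal W_b$ are linearly disjoint over $\mathcal S_a$.*

*Proof.* Consider a relation

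$$
y_0=\sum_{i=1}^mc_iy_i,\qquad c_i\in\mathcal W_a, \tag{10}
$$

where the $y_i$ lie in the ring generated by $\mathcal S$ and the $\mathcal W_b$, $b\neq a$, and $y_1,\ldots,y_m$ are linearly independent over $\mathcal W_a$. It suffices to prove that all $c_i$ belong to $\mathcal S$.

A *system* is a collection $\mathbf u=(\mathbf u_0,\ldots,\mathbf u_k)$ of finite, possibly empty tuples, with entries in $\mathcal S,\mathcal W_1,\ldots,\mathcal W_k$, respectively. Call it *$b$-determined* if there is a real polynomial map $Q$ such that $Q(\mathbf u)=0$ and the columns of $\partial_{\mathbf u_b}Q(\mathbf u)$ are linearly independent over $\mathcal W_b$. Relation (10) gives an $a$-determined system with $\mathbf u_a=(c_1,\ldots,c_m)$.

We claim that replacing only $\mathbf u_b$ makes a system $b$-determined, while preserving this property for every other index.

Let $\mathbf z$ collect all entries outside $\mathbf u_b$, and let $\mathfrak I\subset\mathcal W_b[\mathbf Z]$ be the ideal of polynomials vanishing at $\mathbf z$. A reduced Gröbner basis of $\mathfrak I$ has the form

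$$
B_r(\mathbf Z,\boldsymbol\gamma)=\mathbf Z^{\alpha_r}-\sum_\mu\gamma_{r\mu}\mathbf Z^\mu,
$$

where the standard monomials $\mathbf Z^\mu$ are linearly independent modulo $\mathfrak I$ [3, Chapter 15]. Replace $\mathbf u_b$ by the tuple $\boldsymbol\gamma=(\gamma_{r\mu})$. The Jacobian column of $B=(B_r)_r$ belonging to $\gamma_{r\mu}$ has entry $-\mathbf z^\mu$ in row $r$ and zeros elsewhere. Hence the new system is $b$-determined.

Suppose that $Q$ shows the old system to be $b'$-determined, with $b'\neq b$. The components of $Q(\mathbf Z,\mathbf u_b)$ belong to $\mathfrak I$, so

$$
Q(\mathbf Z,\mathbf u_b)=A(\mathbf Z)B(\mathbf Z,\boldsymbol\gamma)
$$

for a polynomial matrix $A$. Differentiating and evaluating at $\mathbf z$ gives $\partial_{\mathbf u_{b'}}Q=A(\mathbf z)\,\partial_{\mathbf u_{b'}}B$. The columns of $\partial_{\mathbf u_{b'}}B$ are therefore independent over $\mathcal W_{b'}$. This proves the claim.

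Apply the claim successively to all $b\neq a$ and stack the resulting polynomial maps. We obtain one relation $Q(\mathbf u)=0$ showing that the system is $b$-determined for every $b$, with $\mathbf u_a$ unchanged. Set

$$
H(\mathbf x,\cdot):=Q(\mathbf u_0(\mathbf x),\cdot).
$$

By Lemma 5, there is a member of $\mathcal U$ in which Proposition 1 applies to all sufficiently small neighborhoods of each point. Hence the $c_i$ are $C^1$ on a dense open subset of this member, and $c_i\in\mathcal S$. ∎

*Extension of the derivatives.* If $u\in\mathcal S_a$, then locally $u=\varphi(w_a)$ with $\varphi\in C^1$. The identity $\nabla u=(D_au)\nabla w_a$ thus defines a derivation $D_a:\mathcal S_a\to\mathcal W_a$. In characteristic zero it extends to a derivation $D_a:\mathcal W_a\to\mathcal W_a$, for instance by assigning the value zero on a transcendence basis over $\mathcal S_a$.

For $i=0,1$, there is a derivation $\delta_i:\mathcal S\mathcal W_1\cdots\mathcal W_k\to\mathcal C$ such that

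$$
\delta_i=\partial_i\ \text{ on }\mathcal S,\qquad\delta_i=(\partial_iw_a)D_a\ \text{ on }\mathcal W_a. \tag{11}
$$

Indeed, suppose that it has been defined on $\mathcal L:=\mathcal S\mathcal W_1\cdots\mathcal W_{a-1}$. By Lemma 6, the ring generated by $\mathcal W_a$ and $\mathcal L$ is $\mathcal W_a\otimes_{\mathcal S_a}\mathcal L$. The prescribed derivations of the two factors agree on $\mathcal S_a$. The product rule therefore defines a derivation on this ring, and it extends to the fraction field.

Since $\partial_iw_a\in\mathcal K$, both $\delta_i$ map $\mathcal K$ into itself. Their commutator is a derivation that vanishes on $\mathcal F$. For $u\in\mathcal W_a$, (11) gives

$$
[\delta_0,\delta_1]u=\big([\delta_0,\delta_1]w_a\big)D_au.
$$

By (9) and induction on $a$, the commutator vanishes on $\mathcal K$. Thus $(\mathcal K,\delta_0,\delta_1)$ is a differential field extending $\mathcal F$.

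Let $\mathcal K_\ell$ be the differential subfield generated over $\mathbb R(\mathbf x)$ by the units in the first $\ell$ layers. Units and arguments belong to $\mathcal S$, where the $\delta_i$ agree with the ordinary derivatives. Hence (4) holds with $t=1$, by (8) or because the unit is locally constant. Since $F_L\in\mathcal K_q$, Theorem 3 gives $q\geq L$. ∎

### 6.6. Proof of Corollary 1

Suppose that a sequence in $\mathcal G(q,N,\beta,K)$ converges to $F_L$ in $L^2([3,4]^2)$. Pass to a subsequence with a fixed architecture. By the Arzelà–Ascoli theorem, we may assume that all activation functions and their first derivatives converge locally uniformly. The networks then converge uniformly on $[3,4]^2$ to a network with $q$ layers and $C^1$ activation functions. This network equals $F_L$, contradicting Theorem 1. ∎
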